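\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{pf}{\noindent\textsc{Proof. }}{\hfill$\Box$\medskip}

\begin{document}

\title{\textsc{Unbeatable Imitation with Many Players}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an imitator can keep up with a coalition of sophisticated opponents. For all smooth symmetric games with three or more players, convex action sets and nontrivial interaction, we give necessary and sufficient conditions for imitation to be unbeatable regardless of added convex quadratic costs. Copying observed actions never has this property. Blending past actions has it exactly when relative payoffs lie below their tangents. Blending the last period's actions has it exactly when, in addition, marginal relative payoffs have a potential. In Cournot oligopoly with any number of firms, any decreasing demand and any convex cost, the supremum of the total lead that rivals can gain over ``imitate-the-average'' equals the initial deadweight loss. We also characterize all simple heuristics that have a guarantee of this kind in every market game.

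\medskip
\noindent\textbf{JEL-Classifications: } C72, C73, D43.
\end{abstract}

\begin{quote}
\textit{``You will go most safely by the middle way.'' Ovid}
\end{quote}

\section{Introduction}

A rule of thumb is unlikely to survive if clever competitors can keep earning more than its user. Duersch, Oechssler, and Schipper (2012), henceforth DOS, showed that ``imitate-the-best'' passes this test in many symmetric two-player games. They also showed that it fails in a three-firm Cournot market, and they left two problems open. What happens with more than two players? And exactly which simple heuristics are unbeatable throughout large classes of economic games?

We answer both questions for games whose actions are divisible, such as quantities, prices, efforts or flows. The imitator faces opponents who collude, know his rule, and see his action before they move. His loss is the amount by which his payoff falls short of the average payoff.

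Our main result, Theorem~\ref{main}, classifies smooth games with at least three players. It calls a kind of imitation successful if it avoids a loss that grows linearly in time, whichever strictly convex quadratic cost is added to the game. Provided the players' actions interact at all, there are three conclusions. First, rules that \emph{copy} observed actions are never successful, whatever their memory and information. Second, rules that \emph{blend} past actions are successful if and only if relative payoffs satisfy a tangent inequality. Third, rules that blend only the last period's actions are successful if and only if this inequality holds and marginal relative payoffs form a gradient field. The negative statements cover rules that know the game. The positive statements are attained by rules that never look at a payoff.

Our second result, Theorem~\ref{heur}, fixes a class of games and characterizes the rules. The class includes Cournot oligopoly, rent seeking, common pool resources, public goods, minimum effort games and splittable congestion games. The rules may depend on the last period's payoffs in an arbitrary and random way. The safe ones move toward the average action, never overshoot it, and move at least as readily when behind as when ahead. Giving extra weight to successful opponents destroys the guarantee.

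A small example shows why averaging differs from copying. Three firms with capacity $60$ and unit cost $90$ face the inverse demand $180-Q$. Two of them produce $0$ and $60$ forever, and the imitator starts at $0$.
\[
\begin{array}{c|c|c}
\text{imitator's output} & \text{profits (imitator first)} & \text{imitator's loss}\\ \hline
0 & (0,\ 0,\ 1800) & 600\\
60 & (-1800,\ 0,\ -1800) & 600
\end{array}
\]
Whomever he copies, he loses $600$ in every period. If he produces the previous period's average of all three outputs, his output approaches $30$ and his losses die out. Proposition~\ref{exact} shows that no behavior of the rivals can make his total loss exceed $1350$.

Duersch, Oechssler, and Schipper (2014) prove that tit-for-tat is essentially unbeatable exactly in two-player potential games, and they again pose the $n$-player problem. Feldman, Kalai, and Tennenholtz (2010) obtain a vanishing average loss in finite two-player games by hidden randomization, without observing payoffs. The closest work with more players is Ueda (2023). He gives a sufficient condition, with a partial converse, for imitate-if-better to match every opponent in a finite game, and he asks about infinite action sets and the role of potentials. Hilbe et al.\ (2014) construct strategies that enforce the average payoff in two-action social dilemmas, among them proportional tit-for-tat. Ueda, Yagi, and Ichinose (2025) construct such a strategy for Cournot oligopoly with known linear demand. It uses the Walrasian output, whose relative advantage is familiar from Vega-Redondo (1997). Ge et al.\ (2024) show that the average payoff cannot be secured in general multiplayer games, and they obtain guarantees by restricting the opponents. We leave the opponents unrestricted and identify the games. Imitation of average output is not a new rule; it appears in the experiments of Huck, Normann, and Oechssler (2002).

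Section~\ref{model} sets out the model. Section~\ref{rps} gives the many-player form of the rock-paper-scissors obstruction. Section~\ref{smooth} classifies games, Section~\ref{market} classifies heuristics, and Section~\ref{disc} concludes.

\section{Model}\label{model}

Players $0,\dots,n-1$, with $n\ge2$, share a compact convex action set $X\subset\R^d$ with nonempty interior. A player who chooses $x$ against $y=(y_1,\dots,y_{n-1})$ receives $\pi(x,y)$. The function $\pi$ is bounded, Borel, and invariant under permutations of the $y_j$.

Player $0$ is the \emph{imitator}. We denote his action by $x$, and also by $y_0$ in sums. Let $p=(p_0,\dots,p_{n-1})$ be the vector of payoffs, and put
\[
z=\frac1n\sum_{i=0}^{n-1}y_i,\qquad
\bar p=\frac1n\sum_{i=0}^{n-1}p_i,\qquad
\Delta(x,y)=\bar p-p_0,\qquad \theta=\frac{n-1}{n}.
\]
Thus $n\Delta$ is the sum of the opponents' leads over the imitator. For $n=2$ this sum is the relative payoff of DOS. We say that $y$ \emph{beats} $x$ if $\Delta(x,y)>0$. If all opponents choose $v$, we write $\Delta(x,v)$. In that case $z=x+\theta(v-x)$, and $\Delta(x,x)=0$.

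The average is the benchmark that governs growth under replicator dynamics. Matching \emph{each} opponent is impossible even in the market of the Introduction. There the rivals can play $(45,0)$ when $x<35$ and $(0,60)$ otherwise, so that the first rival always leads by at least $100$.

A \emph{rule} starts from a given action $x^0$ and chooses each $x^t$ as a function of the history, possibly at random. Superscripts denote periods. Let $K_t$ be the convex hull of $x^0$ and all actions played before period $t$.

\begin{defin}[Imitation rules]
An \emph{imitation rule} always chooses $x^t\in K_t$. It is a \emph{copying rule} if, for $t\ge1$, $x^t$ is an action that has been played before. It is a \emph{short-range rule} if $x^{t+1}$ is a convex combination of the $n$ actions of period $t$. A rule is \emph{blind} if it uses neither $\pi$ nor the realized payoffs.
\end{defin}

Unless it is blind, a rule may depend on the game and on the whole history. The leading short-range rule is \emph{averaging} with steps $\lambda_t\in(0,1]$,
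\begin{equation}\label{avg}
x^{t+1}=x^t+\lambda_t(z^t-x^t).
\end{equation}
The case $\lambda_t\equiv1$ is \emph{imitate-the-average}. The average includes the imitator's own action.

The maximizer of DOS always knows what the imitator will do. Accordingly, our opponents choose $y^t$ jointly after seeing the history and $x^t$. They do not foresee later random draws. Let
\[
L_T(x^0)=\sup\ \E\sum_{t=0}^{T-1}\Delta(x^t,y^t),
\]
where the supremum is over the opponents' strategies. Random rules are assumed to be measurable. For a deterministic rule the supremum is simply over sequences $(y^t)$.

\begin{defin}[Money pumps]
A rule is \emph{not subject to a money pump} if $\sup_{T,x^0}L_T(x^0)<\infty$. It is \emph{unbeatable on average} if $\sup_{x^0}L_T(x^0)=o(T)$. It is subject to a \emph{steady money pump} if there are $x^0$ and $\eta>0$ with $L_T(x^0)\ge\eta T$ for all $T$.
\end{defin}

\section{A Necessary and Sufficient Condition for a Steady Money Pump}\label{rps}

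With three players, even a coordination game can trap an imitator.

\begin{ex}[Coordination]\upshape
Let $X=[-1,1]$ and $\pi(x,y)=xz$, so that $\Delta=z(z-x)$. This is an exact potential game. For $n=2$ we have $\Delta=(y^2-x^2)/4$, and the losses of tit-for-tat telescope. For $n\ge3$, let all opponents play $-1$ when $x\ge0$ and $1$ when $x<0$. Then $\Delta\ge(1-2/n)^2$ in every period.
\end{ex}

\begin{defin}[Trap]
A nonempty compact set $K\subseteq X$ is a \emph{trap} if every $x\in K$ is beaten by some $y\in K^{n-1}$.
\end{defin}

For two players, finite traps are the generalized rock-paper-scissors submatrices of DOS. Ueda (2023) uses an analogous notion with the best opponent in place of the average.

\begin{lem}\label{trap}
Let $\pi$ be continuous. If there is a trap, every copying rule is subject to a steady money pump. If there is a convex trap, so is every imitation rule.
\end{lem}

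\begin{pf}
The open sets $\{x:\Delta(x,y)>1/m\}$, with $y\in K^{n-1}$ and $m\in\mathbb N$, cover the trap $K$. Hence there are $\eta>0$ and finitely many profiles in $K^{n-1}$ such that each $x\in K$ loses at least $\eta$ against one of them. Take $x^0\in K$ and let the opponents use these profiles. A copying rule never leaves $K$. If $K$ is convex, no imitation rule leaves it.
\end{pf}

\begin{prop}\label{single}
Let $\pi$ be Lipschitz. Some imitation rule is unbeatable on average if and only if there is no convex trap. A single rule, which observes only actions and realized payoffs, works in all such games.
\end{prop}

\begin{pf}
Necessity follows from Lemma~\ref{trap}. For sufficiency, write $\Delta^s=\Delta(x^s,y^s)$ and let $x^t$ minimize
\[
\sigma_t(x)=\inf\{C\ge0:\ \Delta^s\le C|x-x^s|\text{ for all }s<t\}\in[0,\infty]
\]
over $K_t$. A minimizer exists because $\sigma_t$ has closed sublevel sets. Let $C>0$ be a Lipschitz constant of $\Delta$. Since $K_t$ is not a trap, some $x^*\in K_t$ satisfies $\Delta(x^*,y^s)\le0$ for all $s<t$. Hence $\sigma_t(x^t)\le\sigma_t(x^*)\le C$, that is, $|x^t-x^s|\ge\Delta^s/C$ for $s<t$. The imitator's actions in periods with loss above $\varepsilon$ are therefore $\varepsilon/C$ apart. By compactness there are at most $N(\varepsilon)<\infty$ such periods. Thus $L_T\le\varepsilon T+N(\varepsilon)\sup\Delta$ for every $\varepsilon>0$.
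\end{pf}

This criterion requires checking every convex subset, and the rule is not simple. Both drawbacks disappear when we ask for a conclusion that is robust to the cost of actions.

\section{Necessary and Sufficient Conditions in Smooth Games}\label{smooth}

In this section $n\ge3$, and $\pi$ is twice continuously differentiable on a neighborhood of $X^n$. Let $\partial_i\pi$ be its gradient with respect to $y_i$. Let $\partial_{ij}\pi$ be the matrix of second derivatives whose rows correspond to $y_i$ and whose columns correspond to $y_j$. Evaluating at the profile $(a,\dots,a)$, define
\[
u(a)=\partial_0\pi-\partial_1\pi,\qquad
\Gamma(a)=n(\partial_{01}\pi-\partial_{12}\pi).
\]
The vector $u$ is the \emph{marginal relative payoff}: differentiation gives
\begin{equation}\label{first}
\Delta(x,x+sv)=\theta s\ip{u(x)}{v}+o(s).
\end{equation}
The matrix $\Gamma$ measures how the average action affects the relative merit of different actions. We call the game \emph{interactive} if $\Gamma\ne0$ on a dense subset of $X$. A real-analytic game is interactive unless $\Gamma$ vanishes identically. Some assumption of this kind is needed, since imitate-the-best is safe whenever payoffs depend on one's own action alone.

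\begin{defin}[Cost variant]
A \emph{cost variant} of the game has payoff $\pi(x,y)-c(x)$, where $c$ is a quadratic polynomial with positive definite Hessian. We denote its loss by $\Delta_c$ and its marginal relative payoff by $u_c=u-\nabla c$.
\end{defin}

\begin{defin}[Tangent condition]
The game satisfies the \emph{tangent condition} if
\begin{equation}\label{tangent}
\Delta(x,y)\le\ip{u(x)}{z-x}\qquad\text{for all }x\in X,\ y\in X^{n-1}.
\end{equation}
It is \emph{integrable} if $\Gamma(a)$ is symmetric for every $a\in X$.
\end{defin}

By Lemma~\ref{local} below, integrability means that $u$ is a gradient. It holds whenever $d=1$. It also holds in every exact potential game, since there $\partial_{01}\pi$ is symmetric at $(a,\dots,a)$, as $\partial_{12}\pi$ always is.

\begin{theo}\label{main}
Consider a smooth interactive game with $n\ge3$ players.
\begin{itemize}
\item[(a)] There is a cost variant in which every copying rule is subject to a steady money pump.

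\item[(b)] Suppose the game is integrable and satisfies the tangent condition. Then in each cost variant, averaging with any sufficiently small constant step is not subject to a money pump. With $\lambda_t=(t+1)^{-1/2}$, averaging has $L_T=O(\sqrt T)$ in the game and in each cost variant.

If either condition fails, there is a cost variant in which every short-range rule is subject to a steady money pump.

\item[(c)] Suppose the game satisfies the tangent condition. Then a deterministic blind imitation rule, depending only on $X$, has $L_T=O(T^{(d+1)/(d+2)})$ in the game and in each cost variant.

If the tangent condition fails, there is a cost variant in which every imitation rule is subject to a steady money pump.
\end{itemize}
\end{theo}

The implied constants may depend on the game and the cost, but not on $x^0$. Part (a) is false for two players, because every cost variant of a potential game is again a potential game.

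We first derive a local normal form. Part (a) is then Lemma~\ref{copy}. The negative statements in (b) and (c) follow from Lemmas~\ref{trap}, \ref{necess} and \ref{spiral}. The positive statements are Lemmas~\ref{gradual} and \ref{calib}, which do not use interactivity.

\subsection{The Local Form of a Symmetric Game}

Fix an interior point $a$. Write $\xi_i=y_i-a$, $\zeta=z-a$ and $\Gamma=\Gamma(a)$. For a symmetric matrix $B$, put
\[
D_B(\xi_0,\dots,\xi_{n-1})=\ip{\zeta-\xi_0}{\Gamma\zeta}+\ip{\xi_0}{B\xi_0}
-\frac1n\sum_{i=0}^{n-1}\ip{\xi_i}{B\xi_i}.
\]

\begin{lem}\label{local}
There is a symmetric matrix $B_0$ such that the Jacobian of $u$ is $u'(a)=\Gamma-2B_0$ and
\[
\Delta(x,y)=\ip{u(a)}{\zeta-\xi_0}+D_{B_0}(\xi)+o\big(\max_i|\xi_i|^2\big).
\]
\end{lem}

\begin{pf}
Let $A=\partial_{00}\pi$, $C=\partial_{01}\pi$, $E=\partial_{11}\pi$ and $F=\partial_{12}\pi$ at $(a,\dots,a)$. The matrix $F$ is symmetric because opponents are interchangeable. The first-order part of $p_i$ is $\ip{\partial_0\pi}{\xi_i}+\ip{\partial_1\pi}{n\zeta-\xi_i}$. The second-order part is
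\[
\tfrac12\ip{\xi_i}{A\xi_i}+\ip{\xi_i}{C(n\zeta-\xi_i)}
+\tfrac12\sum_{j\ne i}\ip{\xi_j}{(E-F)\xi_j}
+\tfrac12\ip{n\zeta-\xi_i}{F(n\zeta-\xi_i)}.
\]
Up to terms common to all players, the two parts add up to
\[
\ip{u(a)}{\xi_i}+\ip{\xi_i}{\Gamma\zeta}-\ip{\xi_i}{B_0\xi_i},
\qquad 2B_0=C+C^{\top}+E-A-2F.
\]
Common terms cancel in $\bar p-p_0$, which gives the expansion. Finally,
\[
u'(a)=A+(n-1)C-C^{\top}-E-(n-2)F=\Gamma-2B_0 .
\]
\end{pf}

For positive definite $Q$, consider the cost
\begin{equation}\label{centred}
c(x)=\ip{u(a)}{x}+\ip{x-a}{Q(x-a)}.
\end{equation}
In this variant $\Delta_c=D_B+o(\max_i|\xi_i|^2)$ with $B=B_0+Q$. This yields a \emph{scaling principle}: if $K\subset\R^d$ is a trap for $D_B$, then $a+rK$ is a trap for the variant when $r>0$ is small. Indeed, each point of $K$ is beaten by a uniform margin $\eta>0$, which becomes $\eta r^2-o(r^2)$ after scaling.

We record three facts. First, if the imitator plays $\xi$ and all opponents play $\xi'=\xi+v$, then
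\begin{align}
D_B/\theta&=\ip{v}{(\Gamma-2B)\xi}+\ip{v}{(\theta\Gamma-B)v},\label{unan}\\
D_B/\theta&=\ip{\xi'}{\Gamma\xi}+\ip{\xi}{B\xi}-\ip{\xi'}{B\xi'}
\qquad\text{if }\Gamma^{\top}=-\Gamma.\label{skew}
\end{align}

Second, if $\gamma=\ip{e}{\Gamma e}\ne0$, then $\{e,-e\}$ is a trap for $D_B$, whatever $B$ is. To see this, let $k$ opponents play the opposite of the imitator's action and let the others join him. Then
\begin{equation}\label{twopoint}
D_B=\gamma\,\frac{2k}{n}\Big(\frac{2k}{n}-1\Big).
\end{equation}
Since $n\ge3$, this is positive for $k=n-1$ if $\gamma>0$, and for $k=1$ if $\gamma<0$.

Third, for every skew-symmetric $\Omega\ne0$ there are a plane $V$, a right-angle rotation $J$ of $V$, and $\omega>0$ such that
\begin{equation}\label{plane}
\ip{J\xi}{\Omega\xi}=\omega|\xi|^2\qquad\text{for all }\xi\in V.
\end{equation}
Take a unit vector $e$ with $\omega=|\Omega e|>0$, put $f=\Omega e/\omega$, and set $Je=f$ and $Jf=-e$.

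\subsection{Money Pumps}

\begin{lem}\label{copy}
Some cost variant has a trap. In this variant every copying rule is subject to a steady money pump.
\end{lem}

\begin{pf}
Choose an interior point $a$ with $\Gamma\ne0$. If $\Gamma$ is not skew-symmetric, (\ref{twopoint}) gives a two-point trap for $D_B$. If it is, choose $Q=kI-B_0$ with $k$ large, so that $B=kI$. Apply (\ref{plane}) to $\Gamma$, and take three unit vectors in $V$ at angles of $120^\circ$. By (\ref{skew}), each is beaten by the next, with $D_B=\theta\omega\sin120^\circ$. The scaling principle and Lemma~\ref{trap} finish the proof.
\end{pf}

\begin{lem}\label{necess}
If no cost variant has a convex trap, the tangent condition holds.
\end{lem}

\begin{pf}
\emph{Step 1: $\ip{u(x)-u(x')}{x-x'}\le0$ for all $x,x'\in X$.} By interactivity and continuity, it suffices to show that $\ip{e}{u'(a)e}\le0$ for all $e$ at each interior $a$ with $\Gamma\neq0$. Suppose this fails. Use the cost (\ref{centred}) with $Q=\varepsilon I$, where $\varepsilon$ is so small that the open cone
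\[
\mathcal E=\{e:\ip{e}{(\Gamma-2B)e}>0\}
\]
is nonempty. We construct a convex trap for $D_B$. By the scaling principle, this contradicts the hypothesis.

\emph{Case 1: some $e\in\mathcal E$ has $\gamma=\ip{e}{\Gamma e}\ne0$.} Let $\beta=\ip{e}{Be}$, so that $\beta<\gamma/2$. We claim that the segment $[-e,e]$ is a trap. Its endpoints are beaten by (\ref{twopoint}). A point $se$ with $0<|s|<1$ is beaten by (\ref{unan}), with $v$ a small positive multiple of $se$. It remains to beat $0$. If $\gamma>0$, all opponents play $e$, which gives $D_B=\theta(\theta\gamma-\beta)>0$. If $\gamma<0$, then $\beta<0$. One opponent plays $e$, one plays $-e$, and the rest play $0$, which gives $D_B=-2\beta/n>0$.

\emph{Case 2: $\ip{e}{\Gamma e}=0$ throughout $\mathcal E$.} Since $\mathcal E$ is open, $\Gamma$ is skew-symmetric, and we can pick $e\in\mathcal E$ with $\Gamma e\ne0$. Scale $e$ so that $\ip{e}{Be}=-1$. Choose $f$ with $\ip{e}{\Gamma f}=1$. After adding a multiple of $e$ to $f$, we also have $\ip{e}{Bf}=0$. Let $b=\ip{f}{Bf}$, and choose $\delta\in(0,1)$ with $|b|\delta<1$. Consider
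\[
K=\{se+tf:\ |s|\le1,\ |t|\le\delta\}.
\]
Against $se+tf$, all opponents play a corner $s'e+t'f$ of $K$ with $s't=|t|$ and $t's=-\delta|s|$. By (\ref{skew}),
\[
D_B/\theta=|t|+\delta|s|+1-s^2+b(t^2-\delta^2)\ge\delta-|b|\delta^2>0 .
\]
So $K$ is a convex trap.

\emph{Step 2.} Fix any interior $a$, and use the cost (\ref{centred}) with $Q=\varepsilon I$ for arbitrary $\varepsilon>0$. For $x\ne a$, Step 1 gives
\[
\ip{u_c(x)}{a-x}=\ip{u(x)-u(a)}{a-x}+2\varepsilon|x-a|^2>0.
\]
By (\ref{first}), every $x\neq a$ is beaten in this variant. Since $X$ is not a trap, $a$ is not beaten by any profile. This says that
\[
\Delta(a,y)\le\ip{u(a)}{z-a}+\frac{\varepsilon}{n}\sum_i|y_i-a|^2
\qquad\text{for all }y.
\]
Letting $\varepsilon\to0$ proves (\ref{tangent}) at interior points. Continuity extends it to $X$.
\end{pf}

Passing from a sign condition for all linear perturbations to monotonicity follows an idea of Aussel, Corvellec, and Lassonde (1994). The next argument adapts the cycles of demand theory (Hurwicz and Richter, 1979) and the sequences of advantageous mutations in Leimar (2001).

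\begin{lem}\label{spiral}
If the game is not integrable, there is a cost variant in which every short-range rule is subject to a steady money pump.
\end{lem}

\begin{pf}
Choose an interior $a$ at which $\Omega=(\Gamma-\Gamma^{\top})/2\ne0$, and take $V,J,\omega$ from (\ref{plane}). Use the cost (\ref{centred}) with $Q=(\Gamma-\Omega+kI)/2-B_0$, which is positive definite for large $k$. Then $\Gamma-2B=\Omega-kI$.

Suppose $x=a+\xi$, where $\xi$ lies in the annulus $\{\xi\in V:r\le|\xi|\le2r\}$. Let all opponents play $x+v$, where
\[
v=\begin{cases}
\varepsilon J\xi & \text{if }|\xi|\le3r/2,\\
\varepsilon J\xi-\varepsilon^2\xi & \text{otherwise.}
\end{cases}
\]
By (\ref{unan}) and (\ref{plane}), $D_B=\theta(\varepsilon\omega+O(\varepsilon^2))|\xi|^2$. Fix $\varepsilon\le1/2$ so small that $D_B\ge\theta\varepsilon\omega r^2/2$. Then fix $r$ so small that all these actions lie in $X$ and $\Delta_c\ge\theta\varepsilon\omega r^2/4$.

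A short-range rule moves to $a+\xi+sv$ for some $s\in[0,1]$. In the first case $|\xi+sv|^2/|\xi|^2=1+s^2\varepsilon^2\in[1,5/4]$. In the second case this ratio is $(1-s\varepsilon^2)^2+s^2\varepsilon^2\in[9/16,1]$. Either way $\xi+sv$ stays in the annulus. An imitator who starts there therefore loses a fixed amount in every period.
\end{pf}

\subsection{Unbeatable Rules}

Suppose the tangent condition holds. If the Hessian of $c$ is at least $2mI$, then
\[
\frac1n\sum_ic(y_i)-c(x)\ge c(z)-c(x)\ge\ip{\nabla c(x)}{z-x}+m|z-x|^2.
\]
Hence
\begin{equation}\label{slack}
\Delta_c(x,y)\le\ip{u_c(x)}{z-x}-m|z-x|^2 .
\end{equation}
Here $m>0$ in a cost variant, while $c=0$ and $m=0$ in the original game.

\begin{lem}\label{gradual}
In an integrable game satisfying the tangent condition, averaging has the guarantees stated in Theorem~\ref{main}(b).
\end{lem}

\begin{pf}
By Lemma~\ref{local}, $u_c$ has a symmetric Jacobian on the convex set $X$. Thus $u_c=\nabla W$, where we normalize $\min_XW=0$. Let $C>0$ be a Lipschitz constant of $u_c$. Under (\ref{avg}),
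\[
W(x^{t+1})-W(x^t)\ge\lambda_t\ip{u_c(x^t)}{z^t-x^t}-\tfrac12C\lambda_t^2|z^t-x^t|^2.
\]
Together with (\ref{slack}), this gives
\[
\Delta_c(x^t,y^t)\le\frac{W(x^{t+1})-W(x^t)}{\lambda_t}
+\Big(\frac{C\lambda_t}{2}-m\Big)|z^t-x^t|^2 .
\]
For a constant step $\lambda\le2m/C$, summing gives $L_T\le\max W/\lambda$. For $\lambda_t=(t+1)^{-1/2}$, summation by parts gives $L_T\le(\max W+C(\diam X)^2)\sqrt T$.
\end{pf}

Without integrability, the imitator should play a calibrated forecast of the average action. We use the fixed point method of Kakade and Foster (2008) and Foster and Hart (2021), modified so that the forecast stays in $K_t$.

\begin{lem}\label{calib}
There is a deterministic blind imitation rule with the guarantee stated in Theorem~\ref{main}(c).
\end{lem}

\begin{pf}
Divide time into blocks of lengths $1,2,4,\dots$. For a block of length $\ell$, let $\delta=\ell^{-1/(d+2)}$. Cover $X$ by $N=O(\delta^{-d})$ open balls of radius $\delta$ with centers $g\in X$, and take a continuous partition of unity $(\phi_g)$ subordinate to them. Let $\hat z^t$ be the projection of $z^t$ on $K_t$. Put
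\[
R_g^t=\sum_{s}\phi_g(x^s)(\hat z^s-x^s),\qquad
f_t(x)=\sum_g\phi_g(x)R_g^t,
\]
where $s$ ranges over the periods of the current block before $t$. The rule plays a fixed point $x^t$ of the map $x\mapsto\operatorname{proj}_{K_t}(x+f_t(x))$ on $K_t$. One exists by Brouwer's theorem.

The fixed point satisfies $\ip{f_t(x^t)}{v-x^t}\le0$ for all $v\in K_t$, and in particular for $v=\hat z^t$. Expanding squares shows that $\sum_g|R_g^t|^2$ rises by at most $(\diam X)^2$ per period. Thus $\sum_g|R_g^t|\le\sqrt{N\ell}\,\diam X$ throughout the block and at its end.

All earlier averages $z^s$ belong to $K_t$. So $|z^t-\hat z^t|\le2\delta$ unless $z^t$ is the first average to fall in one of the balls, which happens at most $N$ times. The function $u_c$ is bounded and Lipschitz. By (\ref{slack}), the loss from the start of the block up to period $t-1$ is therefore at most
\[
\sum_g\ip{u_c(g)}{R_g^t}+O(\delta\ell+N)
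=O\big(\sqrt{N\ell}+\delta\ell+N\big)=O\big(\ell^{(d+1)/(d+2)}\big).
\]
Summing over blocks proves the lemma.
\end{pf}

This completes the proof of Theorem~\ref{main}. Its conditions are easy to check in applications.

\begin{ex}[Quadratic Games]\label{quad}\upshape
Let $d=1$ and $\pi=\alpha x+\gamma xz-\beta x^2$, up to a smooth term common to all players, with $\gamma\ne0$. Then
\[
\Delta-u(x)(z-x)=\gamma(z-x)^2-\frac{\beta}{n}\sum_i(y_i-x)^2 .
\]
For $n\geq3$, the ratio of $(z-x)^2$ to $\frac1n\sum_i(y_i-x)^2$ ranges over $[0,\theta]$. So the tangent condition holds if and only if $\beta\ge\max\{0,\theta\gamma\}$. If this inequality is strict, the game is itself a cost variant of such a game, and slow averaging is not subject to a money pump.
\end{ex}

\begin{ex}[Bertrand Oligopoly with Product Differentiation]\upshape
Let $\pi=(x-k)(\alpha-x+b\bar y)$, where $\bar y$ is the rivals' average price and $0<b\le1$. In Example~\ref{quad} we have $\beta=1+b/(n-1)>b=\theta\gamma$. Slow averaging is therefore not subject to a money pump.
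\end{ex}

\begin{ex}[Several Products]\label{multi}\upshape
Let $\pi=\ip{P(z)}{x}$ for a smooth inverse demand $P$ whose Jacobian is nonzero on a dense set. Then $u=P$ and $\Gamma=P'$. The tangent condition is the law of demand, $\ip{P(z)-P(x)}{z-x}\le0$. Integrability is the symmetry of cross effects. If demand obeys the law but has asymmetric cross effects, the imitator can be unbeatable on average in every cost variant, but only by reusing actions from before the last period.
\end{ex}

\section{Unbeatable Heuristics in Market Games}\label{market}

\subsection{Imitate-the-Average}

We now allow any $n\ge2$ and drop differentiability.

\begin{defin}[Market game]
A game is a \emph{market game} if
\[
p_i=\ip{P(z)}{y_i}-c(y_i)+H(y_0,\dots,y_{n-1}).
\]
Here $c$ is continuous and convex, $H$ is bounded and symmetric, and $P$ is a bounded selection of supergradients of a continuous concave function $U$. That is, $U(v)\le U(z)+\ip{P(z)}{v-z}$ for all $v,z\in X$. The \emph{surplus} is $W=U-c$, and the \emph{surplus gap} at $x$ is $G(x)=\max_XW-W(x)$.
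\end{defin}

The supergradient inequality and Jensen's inequality give
\begin{equation}\label{key}
\Delta(x,y)=\ip{P(z)}{z-x}-\frac1n\sum_ic(y_i)+c(x)\le W(z)-W(x).
\end{equation}

\begin{prop}\label{exact}
In every market game, imitate-the-average satisfies $\sup_TL_T(x^0)=G(x^0)$.
\end{prop}

\begin{pf}
Since $x^{t+1}=z^t$, inequality (\ref{key}) telescopes to $L_T(x^0)\le G(x^0)$.

Conversely, let $x^*$ maximize $W$ and put $v=(x^*-x^0)/m$ for an integer $m\ge2$. In periods $t=0,\dots,m-2$, let all opponents play $x^t+v/\theta$. Then $x^t=x^0+tv$ and $z^t=x^t+v$. These actions are feasible because $1/\theta\le2$. By the supergradient inequality and the convexity of $c$,
\begin{align*}
\ip{P(z^t)}{v}&\ge U(x^t+2v)-U(x^t+v),\\
\theta\big(c(x^t+v/\theta)-c(x^t)\big)&\le c(x^t+2v)-c(x^t+v).
\end{align*}
Subtracting gives $\Delta(x^t,y^t)\ge W(x^t+2v)-W(x^t+v)$. The total loss is at least $W(x^*)-W(x^0+v)$, which tends to $G(x^0)$ as $m\to\infty$.
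\end{pf}

\begin{ex}[Cournot Oligopoly]\upshape
Let inverse demand be any bounded decreasing function of total output $nz$, and let costs be continuous and convex. This is a market game, and $nW$ is total surplus up to a constant. Since $n\Delta$ is the sum of the rivals' leads, the supremum of their combined lifetime lead is the deadweight loss of the allocation in which every firm produces $x^0$. Common pool resource games with decreasing average returns have the same form.
\end{ex}

\begin{ex}[Rent Seeking]\upshape
With prize $v>0$ and bids in a compact subinterval of $(0,\infty)$, the payoff $vx/(nz)-x$ defines a market game with $W(z)=(v/n)\log z-z$.
\end{ex}

\begin{ex}[Public Goods and Minimum Effort]\upshape
Take $P=0$ and a convex cost. The common benefit $H$ may be any bounded symmetric function, for instance a function of the sum or of the minimum of the efforts.
\end{ex}

\begin{ex}[Congestion]\upshape
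Each player splits the same demand over the same routes, and $x$ is his vector of link flows. (We work in the affine hull of the feasible flows.) With bounded increasing delays $\ell_e$, the payoff is $-\sum_ex_e\ell_e(nz_e)$. This is a market game with $U(z)=-\sum_e\int_0^{z_e}\ell_e(ns)\,ds$.
\end{ex}

DOS call a rule essentially unbeatable if its total loss never exceeds the largest one-period loss. No imitation rule meets this standard in all market games, even up to a constant factor. Take $X=[2^{-m},1]$, $\pi=x/z$ and $x^0=2^{-m}$, so that $\Delta=1-x/z<1$. If all opponents play $2^{t+1-m}$ in each period $t<m$, then $x^t\le2^{t-m}$ and the total loss is at least $m/3$. We therefore use the surplus gap as the yardstick.

\subsection{All Simple Heuristics}

\begin{defin}[Simple heuristic]
A \emph{simple heuristic} assigns to each payoff vector $p\in\R^n$ a probability distribution over weights $w\in\R^n_+$ with $\sum_iw_i=1$. After a period with payoffs $p$, it makes a fresh draw of $w$ and plays $x^+=\sum_iw_iy_i$.
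\end{defin}

A simple heuristic remembers one period and does not depend on the origin or the units in which actions are measured. It can be used in any game with $n$ players. We assume no continuity in $p$. Examples are imitate-the-best, tit-for-tat, the proportional imitation rule of Schlag (1998), and payoff-weighted averages.

Call $p$ \emph{losing} if $p_0<\bar p$ and \emph{winning} if $p_0>\bar p$. Consider two properties.
\begin{itemize}
\item[(H1)] For every $p$, almost surely $w_1=\dots=w_{n-1}\le1/n$. Equivalently, $x^+=x+\Lambda(z-x)$ with $\Lambda=nw_1\in[0,1]$. We then write $\lambda(p)=\E\Lambda$.
\item[(H2)] $\lambda(p')\le\lambda(p)$ whenever $p'$ is winning and $p$ is losing.
\end{itemize}

\begin{theo}\label{heur}
Let $n\ge2$ and $M>0$.
\begin{itemize}
\item[(a)] A simple heuristic satisfies $L_T(x^0)\le M\,G(x^0)$ for all market games, $x^0$ and $T$ if and only if (H1) and (H2) hold and $\lambda(p)\ge1/M$ for every losing $p$.
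\item[(b)] A deterministic simple heuristic is free of money pumps in all market games if and only if (H1) and (H2) hold and $\lambda$ is bounded away from zero on every bounded set of losing vectors.
\end{itemize}
In both parts, the conditions are already necessary for smooth market games with $d=2$.
\end{theo}

We prove the theorem in three lemmas.

\begin{lem}
The conditions in Theorem~\ref{heur} are sufficient.
\end{lem}

\begin{pf}
Fix a market game, with payoffs in $[-R,R]$ for some $R>0$. Let $\kappa$ be the infimum of $\lambda$ over the losing vectors in $[-R,R]^n$. Then $\kappa>0$, and in part (a) $\kappa\ge1/M$. By (H2), $\lambda\le\kappa$ on winning vectors. Hence $\lambda(p)\Delta\ge\kappa\Delta$ in every period. By concavity of $W$ and (\ref{key}),
\[
\E\,W(x^+)-W(x)\ge\lambda(p)\big(W(z)-W(x)\big)\ge\kappa\Delta .
\]
Summing gives $L_T(x^0)\le G(x^0)/\kappa$.
\end{pf}

Below, $x^{(1)}$ and $x^{(2)}$ denote the coordinates of $x\in\R^2$.

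\begin{lem}
Each of the two guarantees in Theorem~\ref{heur} implies (H1).
\end{lem}

\begin{pf}
The weights allowed by (H1) form the segment from $(1,0,\dots,0)$ to $(1/n,\dots,1/n)$. Suppose that for some $p$ the distribution of $w$ has a point $w^*$ of its support outside this segment. Separate $w^*$ strictly from the segment by a vector $q\in\R^n$ with mean $\bar q$. After scaling $q$ and adding a constant to all its entries, we have $\max\{q_0,\bar q\}=-1$ and $\ip{w^*}{q}=2$. Thus $\ip{w}{q}\ge1$ with some probability $\alpha>0$.

We build a game in which this event moves the imitator into a region of very low surplus. Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ on $(-\infty,0]$ and $\varphi=1$ on $[1/4,\infty)$. For $k>0$ set
\[
P(z)=\big(1,-k\varphi(z^{(2)})\big),\qquad c=0,\qquad H=\bar p-z^{(1)},
\]
where $\bar p$ is the mean of the fixed vector $p$. Let $X$ be a square centered at the origin, independent of $k$, that contains all actions used below. Put $h=(0,q_0)$ and $g=(-1,1/4)$. Note that $G(h)$ does not depend on $k$.

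When $|x-h|\le1/8$, the opponents can offer the \emph{bait}
\[
y_j=x+(p_j-p_0,\ q_j-q_0).
\]
Then $z^{(2)}<0$, and the payoff vector is exactly $p$. With probability at least $\alpha$, the second coordinate of $x^+$ is at least $7/8$. If so, the opponents all play $g$ in the next period, and the imitator loses
\[
\theta\ip{(1,-k)}{g-x^+}\ge b_k:=\theta\,(5k/8-\diam X).
\]
Otherwise they all play $x^+$, and he loses nothing. For large $k$ this gives $L_2(h)\ge\bar p-p_0+\alpha b_k>M\,G(h)$, contradicting the guarantee in (a).

For (b), the bait always succeeds. Fix $k$ with $b_k>|\bar p-p_0|$. After the bait, the opponents all play $g$ until $|x-g|\le1/8$. They then all play $h$ until $|x-h|\le1/8$, and offer the bait again.

During the first phase, $x=g+\rho(x^+-g)$ for some $\rho\in[0,1]$, and the loss is at least $\rho b_k$. Let $\tilde x$ be the action at which the second phase starts. The vector $h-\tilde x$ has first coordinate at least $7/8$ and negative second coordinate. During the second phase, $x=h+\rho(\tilde x-h)$, so the loss is at least $7\theta\rho/8$. As long as either phase lasts, $\rho\ge1/(8\diam X)$.

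If some phase never ends, the total loss is therefore unbounded. Otherwise there are infinitely many rounds, and each costs the imitator at least $b_k-|\bar p-p_0|>0$. In both cases there is a money pump.
\end{pf}

\begin{lem}
Given (H1), each guarantee in Theorem~\ref{heur} implies (H2) and the corresponding lower bound on $\lambda$.
\end{lem}

\begin{pf}
For $R>0$ and $N\ge4R$, consider the market game
\[
X=[-N,N]\times[-3R,3R],\qquad P=(1,0),\qquad c=0,\qquad H=z^{(2)}-z^{(1)}.
\]
Start at $x^0=0$, where $G(0)=N$. Whenever $|x^{(1)}|\le N-2R$ and $|x^{(2)}|\le R$, the opponents can produce any payoff vector $p\in[-R,R]^n$ by playing
\[
y_j=\Big(x^{(1)}+p_j-p_0,\ \frac{n\bar p-x^{(2)}}{n-1}\Big).
\]
Then $z=(x^{(1)}+\Delta,\bar p)$ with $\Delta=\bar p-p_0\in[-2R,2R]$. By (H1), $x^{(2)}$ stays in $[-R,R]$ and $x^{(1)}$ changes by $\Lambda\Delta$.

Let $p\in[-R,R]^n$ be losing. Let the opponents produce $p$ until $x^{(1)}>N-2R$, and copy the imitator afterwards. If $\lambda(p)=0$, he loses $\bar p-p_0$ forever, which violates both guarantees. If $\lambda(p)>0$, the threshold is crossed almost surely, and at every date the expected total loss equals $\E x^{(1)}/\lambda(p)$. Hence
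\[
\sup_TL_T(0)\ge\frac{N-2R}{\lambda(p)}.
\]
Under the guarantee in (a), letting $N\to\infty$ gives $\lambda(p)\ge1/M$. Under the guarantee in (b), the single game with $N=4R$ bounds $1/\lambda(p)$ for all losing $p\in[-R,R]^n$.

Finally, suppose $\lambda(p)<\kappa<\lambda(p')$ for a losing $p$ and a winning $p'$, and choose $R$ so that both lie in $[-R,R]^n$. Let the opponents produce $p$ when $x^{(1)}\le0$ and $p'$ otherwise. Then $|x^{(1)}|\le2R$ forever. For both vectors, $(\kappa-\lambda)\Delta\ge\eta$ for some $\eta>0$. The expected sum of the terms $\lambda\Delta$ is $\E x^{(1)}\ge-2R$. Hence $\kappa L_T(0)\ge\eta T-2R$, which violates both guarantees. This proves (H2).
\end{pf}

\begin{cor}
The smallest attainable constant in Theorem~\ref{heur}(a) is $M=1$. It is attained exactly by the heuristics that move to $z$ after a loss and to a point between $x$ and $z$ otherwise. Imitate-the-average is the only blind one among them. A simple heuristic that copies an opponent with positive probability after some payoff vector attains no finite $M$.
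\end{cor}

\section{Summary and Discussion}\label{disc}

Table~\ref{tab} collects the results. The central insight of DOS survives with any number of players: a rule that knows nothing about the game can hold its own against omniscient opponents. But the rule has to follow the average action, and following the most successful action is no longer safe.

\begin{table}[h!]
\caption{Summary of Results}\label{tab}
\begin{center}\footnotesize
\begin{tabular}{llll}\hline\hline
\textbf{Games} & \textbf{Rules} & \textbf{Result} & \textbf{Reference}\\ \hline
One Lipschitz game & imitation & $o(T)$ iff no convex trap & Prop.~\ref{single}\\ \hline
All cost variants of a & copying & never $o(T)$ in all variants & Thm.~\ref{main}(a)\\
smooth interactive game, & short-range & $o(T)$ iff tangent condition and integrable & Thm.~\ref{main}(b)\\
$n\ge3$ & imitation & $o(T)$ iff tangent condition & Thm.~\ref{main}(c)\\ \hline
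Market games & imitate-the-average & worst total loss is $G(x^0)$ & Prop.~\ref{exact}\\
 & simple heuristics & loss $\le M\,G$ iff (H1), (H2), step $\geq1/M$ & Thm.~\ref{heur}\\ \hline
\end{tabular}
\end{center}
\end{table}

The analysis has limits. The positive results need actions that can be blended, and the example in the Introduction shows that this cannot simply be dropped. The negative results for random rules use the assumption that opponents see the current action; for deterministic rules this assumption is immaterial. Which further games become safe under hidden randomization is not settled here. Theorem~\ref{heur} covers heuristics whose weights depend on the last period's payoffs, and not rules with longer memory. Finally, we do not claim that the rates in Theorem~\ref{main} are optimal.

\begin{thebibliography}{99}\small
\bibitem{ACL} Aussel, D., Corvellec, J.-N., and Lassonde, M. (1994). Subdifferential characterization of quasiconvexity and convexity. \emph{Journal of Convex Analysis} 1.
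\bibitem{DOS12} Duersch, P., Oechssler, J., and Schipper, B.~C. (2012). Unbeatable imitation. \emph{Games and Economic Behavior} 76. We refer to the 2010 version, arXiv:1003.4274.
\bibitem{DOS14} Duersch, P., Oechssler, J., and Schipper, B.~C. (2014). When is tit-for-tat unbeatable? \emph{International Journal of Game Theory} 43. arXiv:1301.5683.
\bibitem{FKT} Feldman, M., Kalai, A., and Tennenholtz, M. (2010). Playing games without observing payoffs. \emph{Innovations in Computer Science}.
\bibitem{FH} Foster, D.~P., and Hart, S. (2021). Forecast hedging and calibration. \emph{Journal of Political Economy} 129.
\bibitem{Ge} Ge, J., Wang, Y., Li, W., and Jin, C. (2024). Securing equal share: A principled approach for learning multiplayer symmetric games. arXiv:2406.04201.
\bibitem{Hilbe} Hilbe, C., Wu, B., Traulsen, A., and Nowak, M.~A. (2014). Cooperation and control in multiplayer social dilemmas. \emph{Proceedings of the National Academy of Sciences} 111.
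\bibitem{HNO} Huck, S., Normann, H.-T., and Oechssler, J. (2002). Stability of the Cournot process: Experimental evidence. \emph{International Journal of Game Theory} 31.
\bibitem{HR} Hurwicz, L., and Richter, M.~K. (1979). Ville axioms and consumer theory. \emph{Econometrica} 47.
\bibitem{KF} Kakade, S.~M., and Foster, D.~P. (2008). Deterministic calibration and Nash equilibrium. \emph{Journal of Computer and System Sciences} 74.
\bibitem{Leimar} Leimar, O. (2001). Evolutionary change and Darwinian demons. \emph{Selection} 2, 65--72.
\bibitem{Schlag} Schlag, K.~H. (1998). Why imitate, and if so, how? \emph{Journal of Economic Theory} 78.
\bibitem{Ueda} Ueda, M. (2023). Unexploitable games and unbeatable strategies. \emph{IEEE Access} 11. arXiv:2211.02285.
\bibitem{UYI} Ueda, M., Yagi, S., and Ichinose, G. (2025). Autocratic strategies in Cournot oligopoly game. arXiv:2506.16038.
\bibitem{VR} Vega-Redondo, F. (1997). The evolution of Walrasian behavior. \emph{Econometrica} 65.
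\end{thebibliography}

\end{document}
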